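\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\newcommand{\ba}{{\bf a}}
\newcommand{\bb}{{\bf b}}
\newcommand{\calA}{{\mathcal A}}
\newcommand{\C}{{\mathbb C}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\lead}{lead}

\begin{document}

\title{Linear precision for tuned toric patches}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
 A toric patch is tuned by moving the control points of its tautological map.
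 We classify, in every dimension, the convex polytopes with facets in general position on
 which some toric patch can be tuned to have rational linear precision, allowing base
 points on the boundary.
 A linear program recognizes these polytopes.
 Apart from simplices, they are combinatorially the products of simplices cut by one
 half-space of a special kind.
 We construct the patches explicitly, and for a family of polytopes that includes all
 cases in dimension at most three they have no base points.
 The same linear program characterizes the Gorenstein Stanley--Reisner ideals in the
 linkage class of a complete intersection.
\end{abstract}

\maketitle

\section*{Introduction}

B\'ezier triangles and tensor product patches reproduce affine functions.
This property, linear precision, is also wanted of the multi-sided patches used in
geometric modeling.
Krasauskas's toric patches~\cite{Kr02} exist for every lattice polytope, and each has a
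unique reparametrization with linear precision.
Garcia-Puente and Sottile~\cite{GS} showed that this reparametrization is given by rational
functions exactly when a certain projection of the toric variety is birational, that is,
when the associated statistical model has maximum likelihood degree one.

This is rare.
Graf von Bothmer, Ranestad, and Sottile~\cite{BRS} found that such surface patches have
three or four sides.
Higher-dimensional ones have been studied using Huh's Horn uniformization~\cite{Huh} and
toric fiber products~\cite{ClC,DDPS,DHW}.
There is more freedom if the patch may be \emph{tuned} by moving the points attached to
its blending functions.
Krasauskas~\cite{Kr06}, following Kar\v{c}iauskas, tuned a pentagonal patch, and Problem~2
of~\cite{GS} asks which toric patches of dimension $d$ can be tuned.
The birational maps onto quadrilaterals of Sederberg and Zheng~\cite{SZ} and onto hexahedra
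of Bus\'e and Maz\'on~\cite{BM} are also tunings, in which the corners move.

We ask which shapes can be obtained in this way.
Let $P$ be a convex polytope of dimension $d$ with $N$ facets, and allow any exponents, any
positive weights, and any control points in $P$.
We give a complete answer when the facet hyperplanes of $P$ are in general position
(Theorem~\ref{T:main}).
Put non-negative numbers on the facets so that each set of facets with empty intersection
receives a total of at least $1$.
Then $P$ carries a tuned toric patch with rational linear precision if and only if these
numbers must add up to more than $N-d-1$.
This forces every $k$-dimensional face of $P$ to have at most $2k+1$ facets.
We list the combinatorial types that pass the test, and we construct a patch on every
polytope of these types, in general position or not.

Two limits of this result should be stated.
General position is essential to the negative half of the theorem, so Problem~2
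of~\cite{GS} remains open for lattice polytopes in special position.
Also, our blending functions may have base points on the boundary of $P$.
Sometimes they must (Example~\ref{Ex:seven}).
We avoid base points when $P$ is combinatorially a product of two simplices truncated
along a chain of faces (Theorem~\ref{T:smooth}).
This covers all the types with $d\leq 3$, and all those with the maximum number $2d+1$ of
facets.

Section~\ref{S:tuned} contains the definitions and the statements.
In Section~\ref{S:obstruction} we derive an obstruction from pluricanonical forms, and in
Section~\ref{S:gap} we classify the polytopes for which it vanishes.
We construct the patches in Section~\ref{S:patches}.
Section~\ref{S:linkage} applies the classification to the linkage of Stanley--Reisner
ideals.

%
\section{Tuned toric patches}\label{S:tuned}

Let $P\subset\R^d$ be a convex polytope of dimension $d\geq 1$ with interior $P^\circ$.
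Let $V$ be its set of facets, and put
\[
   N\ :=\ |V|\qquad\mbox{and}\qquad m\ :=\ N-d-1\,.
\]
For $v\in V$, let $h_v$ be an affine function that vanishes on $v$ and is positive on
$P^\circ$.
We scale these so that $\sum_v h_v=1$.
Then $h=(h_v\mid v\in V)$ identifies $P$ with the intersection of the probability simplex
in $\R^V$ and a linear subspace $L$ of codimension $m$.
We say that $P$ is in \emph{general position} if any $d+1$ of the $h_v$ are linearly
independent.
(In~\cite{KR} the facet hyperplanes are then said to form a simple arrangement.)
Such a polytope is simple, and a general small perturbation of the facets of a simple
polytope is in general position and has the same combinatorial type.

\subsection{Linear precision}
A \emph{tuned toric patch on $P$} consists of a finite set $\calA\subset\Z^d$ that affinely
generates $\Z^d$, weights $w_\ba>0$, and control points $\bb_\ba\in P$ for $\ba\in\calA$.
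The control points need not be distinct.
Set $f(t):=\sum_\ba w_\ba t^\ba$.
The \emph{tautological map} of the patch is
\[
   F(t)\ :=\ \frac{1}{f(t)}\sum_{\ba\in\calA} w_\ba t^\ba\,\bb_\ba\,.
\]
Write $X^\circ_{\calA,w}$ for the set of points $(w_\ba t^\ba/f(t)\mid\ba\in\calA)$ with
$t\in\R^d_>$, and $X_{\calA,w}$ for its closure.

\begin{definition}\label{D:LP}
 The patch has \emph{rational linear precision} if there are rational functions
 $\beta_\ba$, regular on $P^\circ$, such that $\beta=(\beta_\ba\mid\ba\in\calA)$ maps
 $P^\circ$ onto $X^\circ_{\calA,w}$ and
\[
   \sum_{\ba\in\calA}\beta_\ba(x)\,\bb_\ba\ =\ x\,.
\]
 It is \emph{base point free} if the $\beta_\ba$ are regular on all of $P$.
\end{definition}

In the base point free case the $\beta_\ba$ are smooth blending functions on $P$ with image
$X_{\calA,w}$, as in~\cite{GS}.

A rational function is \emph{subtraction-free} if it is a quotient of non-zero polynomials
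with non-negative coefficients.
A \emph{positive parametrization} of $P$ is a birational map $F$ of $\C^d$ such that every
$h_v\circ F$ is subtraction-free, $F(\R^d_>)=P^\circ$, and $F^{-1}$ is regular on $P^\circ$.
Maps from toric varieties onto polytopes also occur in the theory of positive
geometries~\cite{ABL}, where they are not required to be birational.

\begin{proposition}\label{P:positive}
 A polytope carries a tuned toric patch with rational linear precision if and only if it
 has a positive parametrization.
\end{proposition}

\begin{proof}
 Given such a patch, $h_v\circ F=\sum_\ba w_\ba h_v(\bb_\ba)t^\ba/f$.
 As $\calA$ affinely generates $\Z^d$, each $t_i$ is a Laurent monomial in the coordinates
 of $X^\circ_{\calA,w}$, up to a constant.
 Thus $\beta$ gives a rational map which is regular on $P^\circ$, sends it onto $\R^d_>$,
 and is inverse to $F$.

 Conversely, let $F$ be a positive parametrization.
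 Write $h_v\circ F=f_v/f$ with a common denominator, where the $f_v$ have non-negative
 coefficients.
 Then $f=\sum_v f_v$, and we define $\calA$ and $w$ by $f=\sum_\ba w_\ba t^\ba$.
 The $f_v$ satisfy every linear relation among the $h_v$, and so do their coefficients of
 $t^\ba$.
 These coefficients therefore equal $w_\ba h_v(\bb_\ba)$ for some $\bb_\ba\in P$, and $F$
 is the resulting tautological map.
 Since $F$ is birational, $\calA$ affinely generates $\Z^d$.
 Take $\beta_\ba:=(w_\ba t^\ba/f)\circ F^{-1}$.
\end{proof}

\subsection{The classification}
Suppose that $P$ is simple.
The sets of facets that have a common point form a simplicial sphere $\Sigma=\Sigma(P)$ on
$V$.
The other subsets of $V$ are its \emph{non-faces}.
A \emph{cover} of $\Sigma$ is a vector $c\in\R^V_\geq$ with $\sum_{v\in S}c_v\geq 1$ for
every non-face $S$.
The zero set of a cover is a face, so the least total of an integer cover is $N-d$.
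The \emph{gap} of $\Sigma$, or of $P$, is the amount saved by allowing fractions,
\[
   \delta(\Sigma)\ :=\ N-d\ -\ \min\Bigl\{\sum_{v\in V}c_v\ \Big|\ c\mbox{ is a cover}\Bigr\}\,.
\]

We now define the polytopes in our list.
A \emph{word} assigns to each \emph{letter} $i\in\{1,\dotsc,d\}$ a sign
$\epsilon_i\in\{+,-\}$ and a color $j(i)\in\{1,\dotsc,m\}$, so that $\epsilon_1=+$, both
signs occur, and every color occurs.
We put $\epsilon_0:=-$ and $\epsilon_{d+1}:=+$.
The \emph{block} $S_j$ consists of the letters of color $j$ and one more symbol $s_j$.
Let $\Delta(S_j)$ be the probability simplex with coordinates $u_v$ for $v\in S_j$.

\begin{definition}
 The \emph{decision polytope} of a word is
\[
  \Bigl\{u\in\Delta(S_1)\times\dotsb\times\Delta(S_m)\ \Big|\
     \sum_{i=1}^d\epsilon_i\,2^{-i}u_i\,+\,2^{-d-1}\ \geq\ 0\Bigr\}\,.
\]
\end{definition}

A vertex of the product of simplices is a \emph{transversal} $\tau$, which consists of one
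element from each block.
Let $\lead\tau$ be the least letter in $\tau$, or $d+1$ if there is none.
The affine function above has sign $\epsilon(\tau):=\epsilon_{\lead\tau}$ at $\tau$.
(A rule of this form is a decision list in the sense of Rivest~\cite{Ri}.)
The decision polytope is simple, with a facet $u_v=0$ for each element $v$ of a block and
one new facet, which we call $0$.

The \emph{support} of a vertex is the set of facets that do not contain it.
The vertices of a decision polytope are the positive transversals, together with one point
on each edge of the product that joins transversals of opposite signs.
Hence their supports are the sets
\begin{equation}\label{Eq:supports}
   \{i\}\cup\tau\,,\qquad\mbox{where}\quad 0\leq i<\lead\tau
   \quad\mbox{and}\quad\epsilon_i\neq\epsilon(\tau)\,.
\end{equation}

\begin{theorem}\label{T:main}
 For a polytope $P$ in general position, the following are equivalent.
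 \begin{enumerate}
  \item $P$ carries a tuned toric patch with rational linear precision.
  \item The gap of $P$ is less than $1$.
  \item $P$ is a simplex or is combinatorially equivalent to a decision polytope.
 \end{enumerate}
 For an arbitrary simple polytope, $(2)$ and $(3)$ are equivalent and they imply $(1)$.
\end{theorem}

We prove $(1)\Rightarrow(2)$ in Section~\ref{S:obstruction}, $(2)\Rightarrow(3)$ in
Section~\ref{S:gap}, and $(3)\Rightarrow(1)$ in Section~\ref{S:patches}.
Only the first of these uses general position.
Perturbing the facets then gives $(3)\Rightarrow(2)$ for all simple polytopes.

\begin{theorem}\label{T:smooth}
 Suppose that $P$ is combinatorially equivalent to the decision polytope of a word with
 $j(1)\leq j(2)\leq\dotsb\leq j(d)$.
 Then $P$ carries a base point free tuned toric patch with rational linear precision.
\end{theorem}

When $N=2d+1$ we have $m=d$, so each color occurs once, and Theorem~\ref{T:smooth} applies
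to every word after its colors are renamed.

\begin{example}
 By Lemma~\ref{L:links} below, if the gap is less than $1$ then every $k$-dimensional face
 has at most $2k+1$ facets.
 Let us write a word as its list of signed colors.
 Every polygon is in general position, so the polygons satisfying (1) are the triangles, the
 quadrilaterals $(+1,-1)$, and the pentagons $(+1,-2)$.
 There are six types of simple $3$-polytopes with at most seven facets and no hexagon.
 They are the tetrahedron and the following decision polytopes.
\[
 \begin{array}{ll}
   \mbox{triangular prism}&(+1,-1,+1)\\
   \mbox{cube}&(+1,-1,+2)\\
   \mbox{pentagonal wedge}&(+1,-2,+2)\\
   \mbox{pentagonal prism}&(+1,-2,+3)\\
   \mbox{cube with one vertex cut off}\quad&(+1,+2,-3)
 \end{array}
\]
 Theorem~\ref{T:smooth} applies to all of these words.
\end{example}

\begin{example}
 A product of two pentagons satisfies (1), as we may multiply two patches.
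 It has $10=2d+2$ facets, so it fails (2).
 Thus general position cannot be dropped from Theorem~\ref{T:main}, and an arbitrarily
 small perturbation of this product carries no tuned toric patch with rational linear
 precision.
\end{example}

%
\section{An obstruction to linear precision}\label{S:obstruction}

Pluricanonical forms with poles along a plane curve are the classical obstruction to
contracting it by a Cremona transformation~\cite{KM,CC}.
We use forms of the same kind.
Positivity lets us allow additional poles over the faces of $P$, and this is what makes the
obstruction sharp.

Let $P$ be in general position, with a positive parametrization $F$.
Use $F$ to identify $\C(x_1,\dotsc,x_d)$ with $\C(t_1,\dotsc,t_d)$.
All valuations of this field will be real-valued and trivial on $\C$.
For generators $y=(y_1,\dotsc,y_d)$ of the field, a valuation $\nu$ is \emph{monomial in
$y$} if its value on any polynomial in $y$ is the least of its values on the terms.
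The numbers $\nu(y_i)$ are its weights.
Let $\nu_u$ be the monomial valuation in $t$ with weights $u\in\R^d$.
We write $\dlog y$ for $\frac{dy_1}{y_1}\wedge\dotsb\wedge\frac{dy_d}{y_d}$.

A \emph{frame} is a list $v_0,\dotsc,v_d$ of distinct facets.
By general position, its \emph{coordinates} $y_i:=h_{v_i}/h_{v_0}$ generate the field.

\begin{lemma}\label{L:tropical}
 Suppose that the facets $v_1,\dotsc,v_d$ of a frame meet in a vertex of $P$.
 Then each monomial valuation in $y$ with non-negative weights equals $\nu_u$ for some
 $u\in\R^d$.
\end{lemma}

\begin{proof}
 The map $\phi(u):=(\nu_u(y_1),\dotsc,\nu_u(y_d))$ is given by an integer matrix on each
 cone of a complete fan in $\R^d$, so its image is a closed cone.
 As $y_i$ is subtraction-free, $\log y_i(e^{-u_1},\dotsc,e^{-u_d})+\nu_u(y_i)$ is bounded
 on $\R^d$.
 Near the vertex, $P^\circ$ is defined by $y>0$, so $y(\R^d_>)$ contains all sufficiently
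 small positive vectors.
 Thus if $r\in\R^d_>$, the distance from $\lambda r$ to the image of $\phi$ stays bounded
 as $\lambda\to\infty$.
 It follows that $r=\phi(u)$ for some $u$.

 If the entries of $r$ are linearly independent over $\Q$, then $\nu_u$ takes distinct
 values on distinct monomials in $y$, so it is monomial in $y$.
 An arbitrary $r\in\R^d_\geq$ is a limit of such vectors $\phi(u^{(k)})$, and we may take
 all $u^{(k)}$ in one cone of the fan.
 The matrix of $\phi$ on that cone is invertible, since its image lies in no rational
 hyperplane.
 Hence the $u^{(k)}$ converge.
 The lemma follows, as the value of a monomial valuation on a fixed function is continuous
 in its weights.
\end{proof}

For a valuation $\nu$, define $\bar\nu\in\R^V_\geq$ by
$\bar\nu_v:=\nu(h_v)-\min_{v'}\nu(h_{v'})$.
At most $d$ entries of $\bar\nu$ are positive, because any $d+1$ of the $h_v$ span the
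others.
A frame is \emph{adapted} to $\nu$ if $\bar\nu$ vanishes outside $\{v_1,\dotsc,v_d\}$.
Adapted frames therefore exist.

\begin{proof}[Proof of $(1)\Rightarrow(2)$ in Theorem~$\ref{T:main}$]
 Suppose that $\delta(\Sigma)\geq1$.
 Increasing an optimal cover if necessary, we obtain a rational cover $c$ with
 $\sum_v c_v=m$.
 Choose an integer $n>0$ with $nc$ integral, and set
\[
   \omega\ :=\ \prod_{v\in V}h_v^{\,n(c_v-1)}\cdot
               (dx_1\wedge\dotsb\wedge dx_d)^{\otimes n}\,.
\]
 Consider a frame $B=(v_0,\dotsc,v_d)$.
 The form $\dlog y$ is a constant multiple of
 $dx_1\wedge\dotsb\wedge dx_d/(h_{v_0}\dotsb h_{v_d})$.
 Exactly $m$ facets lie outside $B$, so up to a constant
\[
   \omega\ =\ \prod_{v\in V}\Bigl(\frac{h_v}{h_{v_0}}\Bigr)^{nc_v}
        \prod_{v\notin B}\Bigl(\frac{h_v}{h_{v_0}}\Bigr)^{-n}\cdot(\dlog y)^{\otimes n}\,.
\]
 Let $E$ be a prime divisor on a smooth birational model, let $\nu=\ord_E$, and suppose
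 that $B$ is adapted to $\nu$.
 Since $\dlog y$ has at most simple poles,
\begin{equation}\label{Eq:order}
   \tfrac1n\ord_E\omega\ =\ c\cdot\bar\nu\,+\,\ord_E(\dlog y)\ \geq\ c\cdot\bar\nu-1\,.
\end{equation}

 If $\dlog y$ does have a pole along $E$, then $\nu$ is monomial in $y$.
 Indeed, some $\nu(y_i)$ is non-zero, so an invertible monomial substitution gives
 generators $z_1,\dotsc,z_d$ with $\nu(z_1)>0$ and $\nu(z_i)=0$ for $i>1$.
 The residue along $E$ is a multiple of the restriction of
 $\frac{dz_2}{z_2}\wedge\dotsb\wedge\frac{dz_d}{z_d}$.
 As it is non-zero, $z_2,\dotsc,z_d$ are algebraically independent on $E$.
 So $\nu$ is monomial in $z$, and hence in $y$.

 We claim that $\omega$ has no pole along a prime divisor $E$ of the torus
 $(\C^\times)^d$ with coordinates $t$.
 The vector $\bar\nu$ is integral.
 If its support is a non-face, then $c\cdot\bar\nu\geq1$ and~\eqref{Eq:order} applies.
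 Otherwise there is an adapted frame in which $v_1,\dotsc,v_d$ meet in a vertex.
 A pole of $\omega$ would then make $\nu$ monomial in $y$ with non-negative weights, and so
 $\nu=\nu_u$ by Lemma~\ref{L:tropical}.
 But $\nu(t_i)=0$ for all $i$, so $u=0$ and $\nu$ is trivial.
 This contradiction proves the claim.

 Thus $\omega=g\cdot(\dlog t)^{\otimes n}$ for a non-zero Laurent polynomial $g$.
 For primitive $u\in\Z^d$, the valuation $\nu_u$ is the order along a toric divisor, on
 which $\dlog t$ has a simple pole.
 By~\eqref{Eq:order},
\[
    \nu_u(g)\ \geq\ n\,c\cdot\overline{\nu_u}\ \geq\ 0\,.
\]
 As this holds for all such $u$, the polynomial $g$ is constant.
 Hence $c\cdot\overline{\nu_u}=0$ for all primitive $u$, and so for all $u\in\R^d$ by
 homogeneity and continuity.
 Each facet $v$ contains a vertex, so Lemma~\ref{L:tropical} gives a $u$ for which
 the $v$th entry of $\overline{\nu_u}$ is positive.
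 Therefore $c=0$, which is impossible as $V$ is a non-face.
\end{proof}

%
\section{Spheres with gap less than one}\label{S:gap}

In this section $\Sigma$ is a homology sphere of dimension $d-1$ over some field, on a set
$V$ of $N$ vertices, and $m=N-d-1$.
The gap is defined as before.
We use the following standard facts.
Links of faces are homology spheres.
All maximal faces have $d$ elements, and a face with $d-1$ elements lies in exactly two of
them.
No proper subcomplex is a homology sphere of the same dimension.
When $d=3$, the complex triangulates the $2$-sphere.

\begin{theorem}\label{T:gap}
 If $\delta(\Sigma)<1$, then $\Sigma$ is the boundary of a simplex or is isomorphic to
 $\Sigma(Q)$ for a decision polytope $Q$.
\end{theorem}

This gives $(2)\Rightarrow(3)$ in Theorem~\ref{T:main}.
We assume that $\delta(\Sigma)<1$ for the rest of the section.

\begin{lemma}\label{L:links}
 The link of each face has gap less than $1$.
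 If the link has dimension $k-1$, then it has at most $2k+1$ vertices.
\end{lemma}

\begin{proof}
 A cover of $\lk W$ becomes a cover of $\Sigma$ when we put $0$ on $W$ and $1$ on the
 remaining vertices outside the link.
 This shows that $\delta(\lk W)\leq\delta(\Sigma)$.
 If the link has $N'$ vertices, then the constant cover $\frac12$ shows that its gap is at
 least $\frac12N'-k$.
\end{proof}

\begin{lemma}\label{L:simplex}
 For each minimal non-face $S$ there is a set $W$, disjoint from $S$, such that
 $W\cup(S\setminus r)$ is a maximal face for every $r\in S$.
\end{lemma}

\begin{proof}
 We use induction on $n=|S|\geq2$.
 Choose $W\subset V\setminus S$ maximal such that every $W\cup(S\setminus r)$ is a face.
 Then $S$ is a minimal non-face of $\lk W$, and by Lemma~\ref{L:links} we may assume that
 $W=\emptyset$.
 We must show that $e:=d+1-n$ is zero.
 Suppose not.
 The spheres $\Gamma_r:=\lk(S\setminus r)$ have dimension $e-1$, their vertices lie outside
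 $S$, and no vertex lies in all of them.

 If $n=2$, these two spheres are disjoint.
 Then $N\geq 2+2(e+1)=2d+2$, contrary to Lemma~\ref{L:links}.

 Let $n\geq3$.
 Applying the induction hypothesis to $S\setminus r$ in $\lk r$ gives a set $W_r$ of $e$
 vertices which is a face of $\Gamma_{r'}$ for all $r'\neq r$.
 The $W_r$ are pairwise disjoint, as a vertex in two of them would lie in every $\Gamma_r$.
 Fix distinct $r_1,r_2\in S$.
 The link of $S\setminus\{r_1,r_2\}$ has dimension $e$, and its vertices include $r_1$,
 $r_2$, and all the $W_r$.
 By Lemma~\ref{L:links}, $2+ne\leq2e+3$.
 Thus $n=3$, $e=1$, and $d=3$.

 Now the three edges in $S$ separate the $2$-sphere into two discs, and the two triangles
 on each of these edges lie in different discs.
 The third vertices of the triangles on $S\setminus r'$ are the two points $W_r$ with
 $r\neq r'$.
 So no two of the three points $W_r$ lie in the same disc, which is impossible.
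\end{proof}

The next step uses the full strength of the hypothesis on the gap.

\begin{lemma}\label{L:light}
 There is a partition $V=R\sqcup Y\sqcup\{s_1,\dotsc,s_m\}$ such that $R$ is a minimal
 non-face, $Y\cup(R\setminus r)$ is a maximal face for every $r\in R$, and no minimal
 non-face contains two of the $s_j$.
\end{lemma}

\begin{proof}
 By linear programming duality there are numbers $\mu_S\geq0$, indexed by the minimal
 non-faces, with $\sum_{S\ni v}\mu_S\leq1$ for each $v$ and $\sum_S\mu_S>m$.
 Choose $R$ with $\mu_R$ least.
 Let $Y$ be the set that Lemma~\ref{L:simplex} gives for $R$, and let
 $T:=V\setminus(R\cup Y)$, which has $m$ elements.
 Any non-face within $R\cup Y$ contains $R$, so every minimal non-face $S\neq R$ meets $T$.
 We have $\sum_S\mu_S|S\cap T|\leq m<\sum_S\mu_S$, that is,
\[
    \sum_{S\neq R}\mu_S\,\bigl(|S\cap T|-1\bigr)\ <\ \mu_R\,.
\]
 The terms are non-negative and $\mu_S\geq\mu_R$, so $|S\cap T|=1$ for all $S\neq R$.
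\end{proof}

If $m=0$, then $\Sigma$ is the boundary of a simplex, so suppose that $m\geq1$.
The link of $Y$ contains the boundary of the simplex $R$ and has the same dimension, so the
two are equal.
Hence every $Y\cup s_j$ is a non-face, and $Y\neq\emptyset$.

For $Y'\subset Y$ and non-empty $R'\subset R$, let $C(Y',R')$ be the face
$(Y\setminus Y')\cup(R\setminus R')$.
For $y\in Y$ and $r\in R$, the face $C(y,r)$ has $d-1$ elements.
It is completed to a maximal face by $y$ and by exactly one $s_j$, and we put
$\ell(y,r):=j$.
This defines a matrix $\ell$ with rows $Y$ and columns $R$.
We call its entries \emph{colors}, and its rows and columns \emph{lines}.
For $J\subset\{1,\dotsc,m\}$ write $s_J:=\{s_j\mid j\in J\}$.

\begin{lemma}\label{L:matrix}
 The faces of $\Sigma$ are the sets $C(Y',R')\cup s_J$ such that $R'\neq\emptyset$ and every
 color in $J$ occurs in the submatrix $Y'\times R'$.
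\end{lemma}

\begin{proof}
 No face contains $R$.
 By Lemma~\ref{L:light}, it is enough to treat $J=\{j\}$.
 If $j$ occurs in $Y'\times R'$, then $C(Y',R')\cup s_j$ is a face.
 For the converse we may assume that $C=C(Y',R')$ is maximal among subsets of $R\cup Y$ for
 which $C\cup s_j$ is a face.
 Let $J'$ consist of all $k$ for which $C\cup s_k$ is a face.
 Then $C\cup s_{J'}$ is a face by Lemma~\ref{L:light}, and it is the only maximal face
 containing $C\cup s_j$.
 A face that is not maximal lies in at least two maximal faces, so $J'=\{j\}$ and
 $|C|=d-1$.
 Both $Y'$ and $R'$ are non-empty, so $C=C(y,r)$ with $\ell(y,r)=j$.
\end{proof}

The first part of the next proof is close to Yeo's theorem on edge-colored graphs without
properly colored cycles~\cite{Ye}.

\begin{lemma}\label{L:line}
 Every non-empty submatrix of $\ell$ has a constant line.
\end{lemma}

\begin{proof}
 Let $M=Y'\times R'$ be a minimal submatrix with no constant line.
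 It has $p\geq 2$ rows and $q\geq2$ columns.
 Call a color \emph{spread} if it occurs in $M$ and its entries do not lie in one line.
 Suppose that $n$ colors occur and that $n'$ of them are spread.
 We first show that
\begin{equation}\label{Eq:colors}
    n+n'\ \geq\ p+q\,.
\end{equation}
 If $p=q=2$, each color fills one entry or one diagonal, and $n+n'=4$.
 Assume then that $M$ is larger, so that every $2\times2$ submatrix has a constant line.

 Deleting a line $\Lambda$ from $M$ makes some line $\pi(\Lambda)$ constant.
 This line crosses $\Lambda$, and its entry at the crossing differs from its other entries.
 Let $\Lambda_1,\dotsc,\Lambda_{2k}$ be a cycle of the map $\pi$, with indices modulo $2k$,
 and let $\kappa_i$ be the color of $\Lambda_i$ away from $\Lambda_{i-1}$.

 Suppose that $k=1$, with $\Lambda_1$ a row, and delete $\Lambda_1$ and $\Lambda_2$ to get
 $M'$.
 The $2\times2$ submatrices that use $\Lambda_1$ and $\Lambda_2$ show that each entry of
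 $M'$ is $\kappa_1$ or $\kappa_2$.
 Every row of $M'$ contains $\kappa_1$, as no row of $M$ is constant.
 The sets of positions of $\kappa_1$ in these rows are nested, for otherwise some
 $2\times2$ submatrix has no constant line.
 So a column of $M'$ has only the color $\kappa_1$.
 It is then a constant column of $M$, a contradiction.

 Thus $k\geq2$.
 The lines of the cycle form a submatrix with no constant line, which must be $M$.
 The entry where $\Lambda_i$ crosses $\Lambda_{i+1}$ is $\kappa_i$, so
 $\kappa_i\neq\kappa_{i+1}$.
 If $\Lambda_i$ and $\Lambda_l$ cross and are not consecutive, then $\kappa_i=\kappa_l$.
 For $k\geq4$ this gives $\kappa_1=\kappa_4=\kappa_7=\kappa_2$, which is false.
 So $k=p=q=3$.
 Then $\kappa_i=\kappa_{i+3}$, and $\kappa_1,\kappa_2,\kappa_3$ are distinct spread colors.
 This proves~\eqref{Eq:colors}.

 Let $J$ be the set of spread colors.
 By Lemma~\ref{L:matrix}, $C(Y',R')\cup s_J$ is a face, and the maximal faces of its link
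 have $d':=p+q-1-n'$ elements.
 The $p+q$ lines of $M$ are vertices of this link, and so is $s_j$ for each of the $n-n'$
 other colors $j$ of $M$.
 By~\eqref{Eq:colors} these are at least $2d'+2$ vertices, contrary to
 Lemma~\ref{L:links}.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{T:gap}$]
 The matrix $\ell$ has $d+1$ lines.
 Delete constant lines one at a time until a single entry remains.
 (If only one row is left, delete columns, and vice versa.)
 Name the deleted lines $d,d-1,\dotsc,2$ in this order, and let $j(i)$ be the color that
 line $i$ had when it was deleted.
 Name the last row $1$ and the last column $0$, and let $j(1)$ be the last entry.
 Give rows the sign $+$ and columns the sign $-$.
 If lines $i<i'$ cross, then their common entry is $j(i')$.
 Every color occurs by Lemma~\ref{L:matrix}, and $|R|\geq2$, so we have a word.

 Consider a set of $m+1$ vertices.
 It consists of lines $i_0<\dotsb<i_k$ and all but $k$ of the $s_j$.
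 We use Lemma~\ref{L:matrix} to decide when its complement is a face.
 For $k=0$ the condition is $\epsilon_{i_0}=-$.
 For $k\geq1$ the $k$ missing colors must occur in the submatrix formed by
 $i_0,\dotsc,i_k$.
 This holds exactly when they are $j(i_1),\dotsc,j(i_k)$ and each of $i_1,\dotsc,i_k$ crosses
 an earlier line of the list.
 The last condition says that $\epsilon_{i_0}\neq\epsilon_{i_1}$.
 So the complements of the maximal faces of $\Sigma$ are the sets~\eqref{Eq:supports}.
\end{proof}

%
\section{Patches with linear precision}\label{S:patches}

A simplex has its barycentric coordinates.
Let $P$ be any polytope that is combinatorially equivalent to a decision polytope, with its
facets labeled accordingly.
We may assume that $j(1)=1$.

\subsection{A multilinear model}
We write the equations of $L$ as a Leontief substitution system~\cite{Ve}.
We need one fact about such systems~\cite[Ch.~6]{BP}.
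If a square matrix has non-positive entries off its diagonal and sends some positive vector
to a positive vector, then each of its principal submatrices has a positive determinant and
a non-negative inverse.

Write $L=\{y\in\R^V\mid\sum_v y_vg_v=0\}$ with $g_v\in\R^m$.
By~\eqref{Eq:supports} each block $S_j$ is a non-face, so the $g_v$ with $v\notin S_j$
satisfy no non-trivial linear relation with non-negative coefficients.
Hence some linear form $\xi_j$ is negative on all of them.
Define a positive vector $e$ and an $m\times m$ matrix $M(u)$ by
\[
   e_k\ :=\ -\xi_k(g_0)\qquad\mbox{and}\qquad
   M(u)_{kj}\ :=\ \sum_{v\in S_j}\xi_k(g_v)\,u_v\,.
\]
Off the diagonal, the entries of $M$ are linear forms with negative coefficients.
Separate the first row and column,
\[
   M\ =\ \begin{pmatrix}M_{11}&-\rho\\-\sigma&D\end{pmatrix},\qquad
   e\ =\ \begin{pmatrix}e_1\\e'\end{pmatrix}.
\]
The polynomial $G(u):=\det M(u)$ is linear in each block.
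Its coefficient of $\prod_{v\in\tau}u_v$ is $\det M(\tau)$, where we regard the transversal
$\tau$ as a point of $\prod_j\Delta(S_j)$.

\begin{lemma}\label{L:model}
 The polynomial $\det D$ has all coefficients positive, and the entries of the adjugate of
 $D$ have non-negative coefficients.
 Each $\det M(\tau)$ is non-zero with sign $\epsilon(\tau)$.
 Normalizing each block of $h$ gives a bijection from $P$ to
\[
   K\ :=\ \{u\in\Delta(S_1)\times\dotsb\times\Delta(S_m)\mid G(u)\geq0\}\,.
\]
 Its inverse is $h=y/\sum_vy_v$, where $y_v=\lambda_ju_v$ for $v\in S_j$, $\lambda_1=1$, and
\begin{equation}\label{Eq:inverse}
   y_0\ =\ \frac{G}{\det D\cdot(e_1+\rho D^{-1}e')}\,,\qquad
   (\lambda_2,\dotsc,\lambda_m)^T\ =\ D^{-1}(\sigma+y_0e')\,.
\end{equation}
\end{lemma}

\begin{proof}
 If $y\in L$ and $y_v=\lambda_ju_v$ for $v\in S_j$, then $M(u)\lambda=y_0e$.
 For a positive transversal $\tau$, the vertex with support $\{0\}\cup\tau$ shows that
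 $M(\tau)$ sends a positive vector to a positive vector.
 So $\det M(\tau)>0$, $\det D(\tau)>0$, and $D(\tau)^{-1}\geq0$.
 Every transversal containing the letter $1$ is positive and $D$ does not involve $S_1$, so
 the first assertion follows by multilinearity.

 Let $\tau$ be negative, and let $\tau'$ be obtained from it by replacing its element of
 $S_1$ with $1$.
 At the vertex with support $\{1\}\cup\tau$ we have $y_0=0$, so $M$ is singular there.
 Thus a positive combination of $\det M(\tau)$ and $\det M(\tau')$ vanishes, and
 $\det M(\tau)<0$.

 As some $M(\tau)$ is invertible, the $\xi_j$ are a basis of linear forms.
 So $M(u)\lambda=y_0e$ is equivalent to $y\in L$.
 With $\lambda_1=1$, its unique solution is~\eqref{Eq:inverse}.
 Here $y_0$ has the sign of $G(u)$, and if $y_0\geq0$ then all $\lambda_j$ are positive.
 Finally, no block of $h$ vanishes at a point of $P$, so every point of $P$ is obtained.
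\end{proof}

The formulas in Lemma~\ref{L:model} give the same $h$ when the blocks of $u$ are rescaled.

\begin{proof}[Proof of $(3)\Rightarrow(1)$ in Theorem~$\ref{T:main}$]
 Rescale so that every $u_{s_j}=1$.
 Then $P^\circ$ is identified with the set of $(u_1,\dotsc,u_d)\in\R^d_>$ where $G>0$, and
 by Lemma~\ref{L:model} each $h_v$ is a subtraction-free expression in $u_1,\dotsc,u_d$ and
 $G$.
 Collecting the terms of $G$ according to $\lead\tau$ gives
\[
   G\ =\ \sum_{i=1}^{d+1}\epsilon_i\,p_i\,,\qquad\mbox{where}\quad
   p_i\ =\ u_i\,A_i(u_{i+1},\dotsc,u_d)\quad\mbox{for }i\leq d\,.
\]
 Each $A_i$ is a non-zero polynomial with non-negative coefficients, and $p_{d+1}$ is a
 positive constant $\alpha$.
 The map $u\mapsto(p_1,\dotsc,p_d)$ is triangular.
 It is therefore a birational bijection of $\R^d_>$ with a subtraction-free inverse.

 Put $p_0:=G$ and $I_\pm:=\{i\mid 0\leq i\leq d+1,\ \epsilon_i=\pm\}$.
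 We have identified $P^\circ$ with the positive solutions to
 $\sum_{i\in I_+}p_i=\sum_{i\in I_-}p_i$ with $p_{d+1}=\alpha$.
 These are parametrized birationally and bijectively by $t\in\R^d_>$, if we set
 $t_0=t_{d+1}=1$ and
\[
   p_i\ =\ \alpha\,t_i\quad(i\in I_+)\,,\qquad\quad
   p_i\ =\ \alpha\,t_i\,\frac{\sum_{k\in I_+}t_k}{\sum_{k\in I_-}t_k}\quad(i\in I_-)\,.
\]
 All $p_i$, including $G$, are subtraction-free in $t$, and hence so are all $h_v$.
 The inverse is $t_i=p_i/p_{d+1}$ for $i\in I_+$ and $t_i=p_i/p_0$ for $i\in I_-$, which is
 regular on $P^\circ$.
 This is a positive parametrization $F$, and Proposition~\ref{P:positive} gives the patch.
\end{proof}

\begin{example}
 The pentagon tuned by Krasauskas is defined by $0\leq x,y\leq2$ and $x+y\leq3$.
 Its word is $(+1,-2)$, where the facets $0,1,s_1,2,s_2$ are given by
 $3-x-y$, $2-x$, $x$, $y$, and $2-y$.
 Take $u_1=(2-x)/x$ and $u_2=y/(2-y)$.
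 Then
\[
   G\ =\ (3-x-y)(1+u_1)(1+u_2)\ =\ u_1(3+u_2)\,-\,u_2\,+\,1\,.
\]
 We solve $u_1(3+u_2)=t_1$ and $u_2=t_2(1+t_1)/(1+t_2)$ to get
\[
   F(t)\ =\ \Bigl(\frac{2(3+4t_2+t_1t_2)}{3+t_1+4t_2+2t_1t_2}\,,\
                  \frac{2t_2(1+t_1)}{1+2t_2+t_1t_2}\Bigr)\,.
\]
 The weights are the coefficients of the product of the two denominators, whose Newton
 polygon is a pentagon.
\end{example}

\subsection{Patches without base points}

\begin{proof}[Proof of Theorem~$\ref{T:smooth}$]
 We extend $F$ to the non-negative part of a smooth toric variety.
 Begin with the product of two projective spaces, with coordinates $(q_i\mid i\in I_+)$ and
 $(q_i\mid i\in I_-)$.
 Let $J_k$ consist of $d+1$ and the letters of color greater than $k$.
 For $k=1,\dotsc,m-1$ in turn, blow up the strict transform of
 $\{q_i=0\mid i\in J_k\}$.
 Call the result $X$.
 It has Cox coordinates $z_v$ for $v\in V$.
 Here $z_{s_k}$ defines the $k$th exceptional divisor for $k<m$, and
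\[
   q_0=z_0\,,\qquad q_i=z_i\prod_{k<j(i)}z_{s_k}\quad(1\leq i\leq d)\,,\qquad
   q_{d+1}=z_{s_1}\dotsb z_{s_m}\,.
\]

 The complements of the maximal cones of $X$ are the sets~\eqref{Eq:supports}.
 This is clear for $m=1$.
 For $m>1$, apply induction to the word in which the last two colors are merged.
 The last blowup replaces a complement $B$ by the sets $B\cup\{v\}$ with $v\in J_{m-1}$ if
 $B$ misses $J_{m-1}$, and by $B\cup\{s_{m-1}\}$ otherwise.
 Identify $J_{m-1}$ with $S_m$.
 As the colors are non-decreasing, the first case gives the sets~\eqref{Eq:supports} with
 $s_{m-1}\notin\tau$, and the second gives those with $s_{m-1}\in\tau$.

 The Picard group of $X$ has the basis $\eta_k:=\deg z_{s_k}$ for $1\leq k\leq m$ and
 $\eta_0:=\deg q_0-\deg q_{d+1}$.
 With $j(0):=1$, the degree of $z_i$ is $\sum_{k\geq j(i)}\eta_k$, plus $\eta_0$ if
 $i\in I_-$.
 Since the colors are non-decreasing, the homogeneous form of $G$ is
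\[
   G\ =\ \alpha\,u_{s_1}\dotsb u_{s_m}\ +\
         \sum_{i=1}^d\epsilon_i\,u_iA_i(u)\prod_{k<j(i)}u_{s_k}\,,
\]
 where $A_i$ is multilinear in the blocks $S_k$ with $k>j(i)$ and has all coefficients
 positive.
 Define $\Psi\colon K\to X_\geq$ by
\[
   z_{s_k}=u_{s_k}\,,\qquad z_i=u_iA_i(u)/\alpha\quad(1\leq i\leq d)\,,\qquad
   z_0=G(u)/\alpha\,.
\]
 At each point of $K$, the coordinates $z_v$ and $h_v$ vanish for the same $v$.
 So $\Psi$ is a well-defined regular map.
 Rescaling the $k$th block of $u$ acts on $z$ by the one-parameter subgroup dual to
 $\eta_k$.

 To invert $\Psi$, note that $Q_\pm:=\sum_{i\in I_\pm}q_i$ are positive on $X_\geq$, and
 that $Q_+=Q_-$ for the coordinates just defined.
 Given $z$, multiply $z_i$ by $Q_+/Q_-$ for each $i\in I_-$.
 This is the action dual to $\eta_0$, so it fixes the point of $X$, and it achieves
 $Q_+=Q_-$.
 Then set $u_{s_k}=z_{s_k}$ and $u_i=\alpha z_i/A_i(u)$ for $i=d,\dotsc,1$.
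 The $A_i(u)$ are positive because no block of $z$ vanishes, and $G(u)=\alpha z_0\geq0$.
 Thus $\Psi$ identifies $P$ with $X_\geq$, and its inverse restricts to $F$ on the positive
 torus.

 These formulas and~\eqref{Eq:inverse} use only sums of terms of equal degree, products, and
 division by functions that are positive on $X_\geq$.
 Hence $h_v\circ F=f_v/f$, where the $f_v$ are polynomials in $z$ of one degree with
 non-negative coefficients, and $f=\sum_vf_v$ has no zero on $X_\geq$.
 Use this expression in the proof of Proposition~\ref{P:positive}.
 Each $\beta_\ba$ is then a term of $f$ divided by $f$ and composed with $\Psi$, so it is
 regular on $P$.
\end{proof}

\begin{remark}
 Suppose that $P$ is a lattice polytope whose normal fan is the fan of $X$.
 For large $k$, the class of $kP$ minus $\deg f$ is ample, and we may multiply every $f_v$ by
 the sum of the monomials of that degree.
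 Then $\calA$ has convex hull $kP$, and the control point at its vertex $kp$ is $p$.
 After scaling by $1/k$, only the non-extreme points of $\calA$ have moved.
 This is tuning in the original sense of~\cite{Kr06,GS}.
\end{remark}

\begin{example}\label{Ex:seven}
 The word $(+1,-2,+1,-2)$ gives a $4$-polytope with seven facets.
 It has seven minimal non-faces,
\[
  024\,,\quad 13s_1\,,\quad 03s_1\,,\quad 02s_1\,,\quad 13s_2\,,\quad 14s_2\,,\quad 24s_2\,.
\]
 For a base point free patch, $\beta$ and the tautological projection are inverse
 isomorphisms between neighborhoods of $P$ and of $X_{\calA,w}$.
 The toric variety is then smooth, and its fan has the combinatorial type of $\Sigma(P)$.
 Batyrev~\cite{Ba} showed that a smooth projective fan with $d+3$ rays has three or five
 minimal non-faces.
 So this polytope carries patches with rational linear precision, and all of them have base
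 points on the boundary.
\end{example}

%
\section{Linear precision and linkage}\label{S:linkage}

The gap also has a meaning in commutative algebra.
Two ideals $I,J$ of a regular local ring are \emph{linked} if $J=\mathfrak c:I$ and
$I=\mathfrak c:J$ for a complete intersection $\mathfrak c$.
An ideal is \emph{licci} if a chain of links joins it to a complete intersection.
Huneke and Ulrich~\cite[Cor.~5.13]{HU87} proved the following.
If a homogeneous ideal of height $g$ with no generators of degree less than $n$ is licci at
the origin, then the last module of its minimal free resolution has a generator of degree
greater than $(g-1)n$.
Licci monomial ideals have been classified in several cases, including those of finite
colength~\cite{HU07}, squarefree ideals that are quadratic or have deviation
two~\cite{KTY}, and Gorenstein Stanley--Reisner ideals of dimension four~\cite{RT}.
See~\cite{HPU} for recent questions.

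\begin{theorem}
 The Stanley--Reisner ideal $I$ of a homology sphere $\Sigma$ is licci at the origin if and
 only if $\delta(\Sigma)<1$.
 Thus a polytope in general position carries a tuned toric patch with rational linear
 precision if and only if the Stanley--Reisner ideal of $\Sigma(P)$ is licci.
\end{theorem}

\begin{proof}
 Suppose that $\delta(\Sigma)\geq1$.
 Take a rational cover $c$ of total $m$, with $nc$ integral.
 Its zero set $W$ is a face.
 Localize at the ideal of the variables $z_v$ with $v\notin W$, and replace each of these by
 $z_v^{nc_v}$.
 Both operations preserve the licci property, the second because it is flat.
 The result is a Gorenstein monomial ideal of height $m+1$ whose generators have degree at
 least $n$.
 Before the substitution its last syzygy has multidegree $\prod_{v\notin W}z_v$, so
 afterwards it has degree $mn$.
 By the theorem of Huneke and Ulrich, $I$ is not licci.

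 For the converse we use induction on $d$.
 The boundary of a simplex has a principal ideal, so by Theorem~\ref{T:gap} we may assume
 that $\Sigma$ comes from a word.
 Work modulo the $m$ monomials $\prod_{v\in S_j}z_v$, which form a regular sequence in $I$.
 The quotient is reduced, with a minimal prime $(z_v\mid v\in\tau)$ for each transversal.
 Let $\mathfrak p_\pm$ be the intersection of those with $\epsilon(\tau)=\pm$, so that
 $\mathfrak p_+\mathfrak p_-=0$.
 A face of the product of simplices meets the decision polytope when it has a positive
 vertex, and it meets the facet $0$ when it has vertices of both signs.
 Hence $I=\mathfrak p_++z_0\mathfrak p_-$.
 Likewise $I':=\mathfrak p_++\mathfrak p_-$ is the ideal of $\lk 0$ together with some
 variables.
 It is licci by Lemma~\ref{L:links} and induction.

 By prime avoidance, choose $f_\pm\in\mathfrak p_\pm$ lying in no minimal prime of the
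 opposite sign.
 Then $f_++f_-$ and $f_++z_0f_-$ are non-zerodivisors, and
\[
    (f_++z_0f_-)\,I'\ =\ f_+\mathfrak p_++z_0f_-\mathfrak p_-\ =\ (f_++f_-)\,I\,.
\]
 Therefore $(f_++z_0f_-):I=(f_++f_-):I'$.
 If this is the unit ideal, then $I$ is a complete intersection.
 Otherwise it is linked to both $I$ and $I'$.
\end{proof}

Besides the case of special position, two questions remain.\medskip

\noindent{\bf Problem 1.}
Which decision polytopes carry a base point free tuned toric patch with rational linear
precision?\medskip

\noindent{\bf Problem 2.}
Suppose that every $k$-dimensional face of a simple polytope has at most $2k+1$ facets.
Must its gap be less than $1$?

\begin{thebibliography}{99}

\bibitem{ABL}
N.~Arkani-Hamed, Y.~Bai, and T.~Lam, \emph{Positive geometries and canonical forms},
J. High Energy Phys. (2017), no.~11, 039.

\bibitem{Ba}
V.~Batyrev, \emph{On the classification of smooth projective toric varieties},
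T\^ohoku Math. J. \textbf{43} (1991), 569--585.

\bibitem{BP}
A.~Berman and R.~Plemmons, \emph{Nonnegative matrices in the mathematical sciences},
SIAM, 1994.

\bibitem{BM}
L.~Bus\'e and P.~Maz\'on, \emph{Construction of birational trilinear volumes via tensor rank
criteria}, arXiv:2405.16936.

\bibitem{CC}
A.~Calabri and C.~Ciliberto, \emph{On Cremona contractibility of unions of lines in the
plane}, Kyoto J. Math. \textbf{57} (2017), 55--78.

\bibitem{ClC}
P.~Clarke and D.~Cox, \emph{Moment maps, strict linear precision, and maximum likelihood
degree one}, Adv. Math. \textbf{370} (2020), 107233.

\bibitem{DDPS}
I.~Davies, E.~Duarte, I.~Portakal, and M.-\c{S}.~Sorea, \emph{Families of polytopes with
rational linear precision in higher dimensions}, arXiv:2109.08151.

\bibitem{DHW}
E.~Duarte, B.~Hollering, and M.~Wiesmann, \emph{Toric fiber products in geometric
modeling}, arXiv:2303.08754.

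\bibitem{GS}
L.~D.~Garcia-Puente and F.~Sottile, \emph{Linear precision for parametric patches},
Adv. Comput. Math. \textbf{33} (2010), 191--214.

\bibitem{BRS}
H.-C.~Graf von Bothmer, K.~Ranestad, and F.~Sottile, \emph{Linear precision for toric
surface patches}, Found. Comput. Math. \textbf{10} (2010), 37--66.

\bibitem{Huh}
J.~Huh, \emph{Varieties with maximum likelihood degree one},
J. Algebr. Stat. \textbf{5} (2014), 1--17.

\bibitem{HPU}
C.~Huneke, C.~Polini, and B.~Ulrich, \emph{Restrictions on the Betti tables of licci
ideals}, arXiv:2608.06019.

\bibitem{HU87}
C.~Huneke and B.~Ulrich, \emph{The structure of linkage},
Ann. of Math. \textbf{126} (1987), 277--334.

\bibitem{HU07}
C.~Huneke and B.~Ulrich, \emph{Liaison of monomial ideals},
Bull. Lond. Math. Soc. \textbf{39} (2007), 384--392.

\bibitem{KTY}
K.~Kimura, N.~Terai, and K.~Yoshida, \emph{Licci squarefree monomial ideals generated in
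degree two or with deviation two}, J. Algebra \textbf{390} (2013), 264--289.

\bibitem{KR}
K.~Kohn and K.~Ranestad, \emph{Projective geometry of Wachspress coordinates},
Found. Comput. Math. \textbf{20} (2020), 1135--1173.

\bibitem{Kr02}
R.~Krasauskas, \emph{Toric surface patches},
Adv. Comput. Math. \textbf{17} (2002), 89--113.

\bibitem{Kr06}
R.~Krasauskas, \emph{B\'ezier patches on almost toric surfaces},
Algebraic geometry and geometric modeling, Springer, 2006, pp.~135--150.

\bibitem{KM}
N.~Mohan Kumar and M.~P.~Murthy, \emph{Curves with negative self-intersection on rational
surfaces}, J. Math. Kyoto Univ. \textbf{22} (1982/83), 767--777.

\bibitem{RT}
G.~Rinaldo and N.~Terai, \emph{4-dimensional licci Gorenstein Stanley--Reisner ideals},
Acta Math. Vietnam. \textbf{44} (2019).

\bibitem{Ri}
R.~Rivest, \emph{Learning decision lists},
Machine Learning \textbf{2} (1987), 229--246.

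\bibitem{SZ}
T.~Sederberg and J.~Zheng, \emph{Birational quadrilateral maps},
Comput. Aided Geom. Design \textbf{32} (2015), 1--4.

\bibitem{Ve}
A.~Veinott, \emph{Extreme points of Leontief substitution systems},
Linear Algebra Appl. \textbf{1} (1968), 181--194.

\bibitem{Ye}
A.~Yeo, \emph{A note on alternating cycles in edge-coloured graphs},
J. Combin. Theory Ser. B \textbf{69} (1997), 222--225.

\end{thebibliography}

\end{document}
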